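\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Cayley symmetroids and curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct algebraically the curve of genus four whose theta functions give the ten nodes of a Cayley quartic symmetroid. We also prove a conjecture of Dolgachev and Kond\=o on nodal Enriques surfaces, and show that it concerns the same curve.
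\end{abstract}

\maketitle

\section{Introduction}
A \emph{Cayley symmetroid} is the quartic surface of singular members of a general web of quadrics in $\bbP^3$. It has ten nodes and depends on nine moduli, as does a curve of genus four. F.~Schottky \cite{Schottky} found that the theta functions of such a curve are tied to the determinants of ten points in space. A.~Coble \cite{Coble1}, \cite{Coble2} studied these points as the nodes of a symmetroid, and showed that Cremona transformations act on them through the group $\Sp(8,\bbF_2)$. This link is transcendental. It leaves the problem of constructing the curve algebraically from the surface and deciding which symmetroids give the same curve. The problem goes back to Coble and, as far as I know, has remained open.

A second transcendental link was found by I.~Dolgachev and S.~Kond\=o \cite{DK}. A resolved symmetroid is the K3-cover of a nodal Enriques surface. By comparing two lattices, they showed that the moduli space of nodal Enriques surfaces is birational to the moduli space $\calX$ of pairs $(C,x)$, where $C$ has genus four and $x$ is one of the 24 ramification points of its two trigonal pencils. They conjectured (\cite{DK}, Conjecture 7.1) that $C$ is the discriminant curve of a certain net of quadrics in $\bbP^4$ attached to the Enriques surface.

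We first construct a pair $(C,x)$ directly from the matrix of a symmetroid. We prove that this identifies, birationally, symmetroids with ordered nodes and pairs $(C,x)$ with a level two structure (Theorem \ref{birational}). In particular, a general curve of genus four comes from exactly $24\cdot 2^8\cdot 51$ symmetroids. We then show that the nodes are given by monomials in the theta constants and theta gradients of this curve (Theorem \ref{formula}). Finally, we prove the conjecture of Dolgachev and Kond\=o (Theorem \ref{conjecture}) and show that their pair $(C,x)$ is the one constructed here (Theorem \ref{same}).

The idea of such monomial formulas is due to Schottky, and the number $2^8\cdot 51$ is due to Coble. We do not use their computations, and we prove the formulas in our own normalization without comparing it with theirs. Our main tools are the trigonal construction of Recillas \cite{Recillas}, the Schottky--Jung identities and Mukai's duality for nets of quadrics. The relation between tritangent planes of $C$ and bitangents of its Prym curves goes back to Milne; see \cite{BS}. The ground field is $\bbC$.

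\section{Three quadric cones}
The reducible quadrics form an irreducible nondegenerate variety of dimension 6 and degree 10 in $\bbP^9$. A general web meets it at the nodes $p_0,\ldots,p_9$ of its symmetroid. By the uniform position theorem (\cite{ACGH}, III.1), no four nodes are coplanar and the monodromy group of the nodes is $\frakS_{10}$. The ordered sets of nodes, up to projective equivalence, form an irreducible variety $\calS$ of dimension 9. A general set of nodes determines the web up to projective equivalence (see \cite{Cossec} and \cite{DK}, Remark 6.5).

Fix two nodes $p_a,p_b$ and choose coordinates in which they are the quadrics $x_1x_2$ and $x_3x_4$. The web becomes a symmetric matrix $M=(m_{ij})_{1\le i,j\le4}$. Here $m_{12},m_{34},t_0,t_1$ are coordinates on the web, and the other eight entries are general linear forms in $t=(t_0,t_1)$. Thus $t$ is the projection from the line $\la p_a,p_b\ra$. Put
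$$\delta_{ij}=m_{ij}^2-m_{ii}m_{jj}\quad(i=1,2,\ j=3,4),\qquad \beta=m_{13}m_{24}-m_{14}m_{23}.$$
These are five elements of the space $V$ of binary quadratic forms. We regard $V$ as the space of linear forms on a plane, and take products of its elements in the space of conics $S^2V$. Let $\kappa\in S^2V$ be the equation of the Veronese conic, which is parametrized by $t$. In the space $\bbP^3$ with linear forms $V\oplus\bbC w$ consider the three cones
\begin{equation}\label{cones}
\kappa,\qquad A=w^2-\delta_{13}\delta_{24},\qquad B=(w+\beta)^2-\delta_{14}\delta_{23}.
\end{equation}

\begin{proposition}\label{octad}
The cones \eqref{cones} form a general triple of quadric cones. Their eight common points can be labelled $o_i$, $i\ne a,b$, so that $o_i$ lies on the ruling of $\kappa$ with parameter $t(p_i)$.
\end{proposition}

\begin{proof}
By completing squares, any three general cones can be written in the form \eqref{cones} with some five elements of $V$. So we must show that the map $\bbC^{16}\to V^5$ from the eight linear forms to $(\delta_{ij},\beta)$ is dominant.

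We compute its differential at a point where $m_{13}=m_{24}=t_0$, $m_{14}=m_{23}=t_1$ and the $m_{ii}$ are general. A vector in the kernel satisfies
\begin{equation}\label{kernel}
2m_{ij}\dot m_{ij}=\dot m_{ii}m_{jj}+m_{ii}\dot m_{jj}.
\end{equation}
The condition $\dot\beta=0$ then says that $(m_{11}-m_{22})(m_{33}-m_{44})$ has zero derivative. The diagonal vector $(m_{11},m_{22},-m_{33},-m_{44})$ lies in the kernel. After subtracting a multiple of it, we have $\dot m_{11}=\dot m_{22}$ and $\dot m_{33}=\dot m_{44}$. Equations \eqref{kernel} for $ij=13,24$ show that these two linear forms vanish at $t_0=0$. Those for $ij=14,23$ show that they vanish at $t_1=0$. Hence the kernel has dimension one, and the differential is surjective.

At a node other than $p_a,p_b$ we can write $m_{ij}=\ell_i\ell'_j+\ell_j\ell'_i$. With $\pi_{ij}=\ell_i\ell'_j-\ell_j\ell'_i$ we get $\delta_{ij}=\pi_{ij}^2$ and $\beta=-\pi_{12}\pi_{34}$. Put $w=\pi_{13}\pi_{24}$. The Pl\"ucker relation gives $w+\beta=\pi_{14}\pi_{23}$, so we obtain a common point of the cones. These eight points are distinct because no four nodes are coplanar.
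\end{proof}

The singular quadrics in the net $\la\kappa,A,B\ra$ form a general plane quartic $X=X_{ab}$. The cones $\kappa,A,B$ are three general points $z,z_1,z_2$ of $X$. By Hesse's theorem (\cite{CAG}, 6.3), the 28 bitangents of $X$ are the linear forms
$$l_{ij}(Q)=Q(o_i,o_j)$$
on the net.

Rescaling the $x_i$ or changing the coordinates $t$ replaces \eqref{cones} by a projectively equivalent triple. So does exchanging $(x_1,x_2)$ with $(x_3,x_4)$, while exchanging $x_1$ with $x_2$ interchanges $A$ and $B$. Therefore $X$, its labelled bitangents, the point $z$ and the divisor $z_1+z_2$ depend only on the web and on the pair $\{a,b\}$.

\section{The curve of genus four}
The \emph{cubic resolvent} of a map of degree four to $\bbP^1$ is the normalized curve of partitions of its fibres into two pairs. Let $C$ be the cubic resolvent of the pencil
$$|L|=|2z+z_1+z_2|$$
on $X$, and let $x\in C$ be the partition $\{z+z_1,\,z+z_2\}$. Thus $C$ is the quotient of
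$$\tilde C=\{D\in X^{(2)}:|L-D|\neq\varnothing\}$$
by the involution $D\mapsto L-D$.

Note that $L$ is a general point of $\Pic^4X$. By the theorem of Recillas (\cite{Recillas}; \cite{BL}, 12.7), $C$ has genus four and a trigonal pencil $g$, and $\tilde C\to C$ is the \'etale double cover given by a point $\eta=\eta_{ab}$ of order two in $J(C)$. The map $\tilde C\to\Pic^2X$ identifies the principally polarized Prym variety with $J(X)$. Moreover, the construction is a bijection between general pairs $(X,L)$ and general triples $(C,g,\eta)$.

The twelve ramification points of $g$ correspond to the twelve divisors in $|L|$ with a double point, and $x$ is one of them. It follows that $\calX$ is irreducible and that $(C,x)$ is its general point.

\begin{lemma}\label{point}
Under the identification $H^0(K_C+\eta)=H^0(K_X)$, evaluation at $x$ is proportional to evaluation at $z$.
\end{lemma}

\begin{proof}
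Up to a constant, a differential $\omega$ on $X$ corresponds to the differential $\omega(p)+\omega(q)$ on the curve $\tilde C$ of divisors $p+q$. Near $z+z_1$ the point $p$ is a local coordinate on $\tilde C$. The point $q$ is stationary there, because $|L|$ ramifies at $z$ and not at $z_1$.
\end{proof}

The map $D\mapsto K_X-D$ shows that $C$ is also the cubic resolvent of $|2K_X-L|$. The resulting trigonal pencil $g'$ differs from $g$ by the bijectivity above. Let us write it down. Put
$$h=\beta^2-\delta_{13}\delta_{24}-\delta_{14}\delta_{23}\in S^2V,$$
and write the net as $uA+vB+\mu\kappa$. The tangent line to $X$ at $z$ is $u+v=0$. So $|2K_X-L|$ is given by the function $\tau=\mu(u+v)/uv$, and $x$ lies over $\tau=\infty$. Set $(u,v)=(1,-s)$ and complete the square in $w$. The equation of $X$ becomes
\begin{equation}\label{quartic}
s^{-1}\det\bigl(\delta_{13}\delta_{24}+s(h+\tau\kappa)+s^2\delta_{14}\delta_{23}\bigr)=0.
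\end{equation}
Hence $C$ is the cubic resolvent of this quartic polynomial in $s$ over $\bbC(\tau)$.

\begin{lemma}\label{resolvent}
Let $\delta_1,\ldots,\delta_4$ be the four forms $\delta_{ij}$ in any order. The cubic resolvent of
$$s^{-1}\det\bigl(\delta_1\delta_2+s(h+\tau\kappa)+s^2\delta_3\delta_4\bigr)$$
over $\bbC(\tau)$ does not depend on the order.
\end{lemma}

\begin{proof}
Let $G$ be the plane quartic $(h+\tau\kappa)^2=4\delta_1\delta_2\delta_3\delta_4$ over $\bbC(\tau)$. It is the curve
$$y^2=4\delta_1\delta_2\delta_3\delta_4,\qquad \kappa+\tau^{-1}h=\tau^{-1}y$$
in $\bbP(1,1,1,2)$, which is smooth at $\tau=\infty$. So $G$ is smooth. The lines $\delta_i$ are bitangents whose eight contact points lie on a conic. Hence the differences of their theta characteristics form an isotropic plane $R\subset J(G)[2]$. It is fixed by the Galois group of $\bbC(\tau)$ and does not depend on the order.

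Let $\epsilon\in R$ be the difference of the characteristics of $\delta_1$ and $\delta_2$. The conics in the statement cut out twice the divisors of $|K_G+\epsilon|$. The singular ones are the six pairs of bitangents in the Steiner complex of $\epsilon$ (\cite{CAG}, 6.1--6.2). These pairs are the six odd quadratic forms $n_1,\ldots,n_6$ on $\epsilon^\perp/\epsilon\cong\bbF_2^4$. Let $n_1,n_2$ correspond to $s=0,\infty$, so that $n_3,\ldots,n_6$ correspond to the roots of our quartic.

The fifteen sums $n_i+n_j$ are the nonzero vectors of $\epsilon^\perp/\epsilon$. Two distinct ones are orthogonal if and only if their indices are disjoint, and $\sum n_i=0$. The vector $n_1+n_2$ generates $R/\epsilon$. Thus $\{n_i,n_j\mid n_k,n_l\}\mapsto n_i+n_j$ is a Galois equivariant bijection from the three partitions of the roots to the nonzero elements of $R^\perp/R$.
\end{proof}

\begin{proposition}\label{independent}
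The pair $(C,x)$ does not depend on the choice of $\{a,b\}$.
\end{proposition}

\begin{proof}
We show that it depends only on $p_a$. This suffices, since the construction is symmetric in $a$ and $b$.

For $i=1,2$ let $F_i$ be the principal minor of $M$ with indices $i,3,4$:
$$F_i=-m_{ii}m_{34}^2+2m_{i3}m_{i4}m_{34}+m_{ii}m_{33}m_{44}-m_{i3}^2m_{44}-m_{i4}^2m_{33}.$$
These are the discriminants of the restrictions of the web to the two planes of the quadric $p_a$. They are cubics in the plane of projection from $p_a$. Expanding, we find that the discriminant of $F_1-sF_2$ with respect to $m_{34}$ is four times the binary quartic
\begin{equation}\label{disc}
(\delta_{13}\delta_{14}+sh+s^2\delta_{23}\delta_{24})(t).
\end{equation}
In particular, $F_1,F_2$ are smooth and distinct. They meet at the images of the other nine nodes. No three of these points are collinear, so the pencil has no reducible member.

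By \eqref{disc}, a Weierstrass equation of the pencil is $y^2=\Phi(s,\nu)$, where
\begin{equation}\label{Phi}
\Phi(s,\nu)=\det\bigl(\delta_{13}\delta_{14}+sh+s^2\delta_{23}\delta_{24}+\nu\kappa\bigr).
\end{equation}
Let $\Gamma_a=\{\Phi=0\}$ be the curve of points of order two. As there are no reducible fibres, it is a smooth canonical curve of genus four on a quadric cone, embedded by $1,s,s^2,\nu$. It depends only on $p_a$.

The conics $\delta_{13}\delta_{14}$ and $\delta_{23}\delta_{24}$ give points $b_1,b_2\in\Gamma_a$ over $s=0,\infty$. We claim that $b_i$ is the point of order two defined by the symmetric determinantal representation of $F_i$. Indeed, $-\delta_{13}$ is a principal minor of the matrix of $F_1$, so it is a contact conic of that representation. It consists of two lines through the image $\bar p_b$ of $p_b$, tangent to $F_1$ at points $r_1,r_2$. Its contact divisor $r_1+r_2+\bar p_b$ differs from the line section $2r_2+\bar p_b$ by $r_1-r_2$. This is the point of order two given by the factorization $\delta_{13}\cdot\delta_{14}$. The same argument applies to $F_2$.

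So $\{b_1,b_2\}$ depends only on $p_a$. The pencil $|K_{\Gamma_a}-b_1-b_2|$ is given by $\tau=\nu/s$, and its fibre $\tau=\infty$ is cut out by the plane through the vertex of the cone. By Lemma \ref{resolvent} and \eqref{quartic}, its cubic resolvent is $C$. Thus $C$, the pencil $g'$ and the fibre of $g'$ containing $x$ depend only on $p_a$.

Finally, on a general curve of type $(3,3)$ in $\bbP^1\times\bbP^1$ no fibre of $g'$ contains two ramification points of $g$. Indeed, two such points depend on three parameters and impose four independent conditions. Hence $x$ is determined as well.
\end{proof}

Since $C$ has no automorphisms, the identifications in Proposition \ref{independent} are unique.

\section{The theta characteristics}
For an even characteristic $m$ we denote by $\theta_m$ the theta constant. For an odd $m$ we denote by $d\theta_m$ the differential of the theta function at the origin. On a Jacobian we regard $d\theta_m$ as a holomorphic differential on the curve.

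We need the Schottky--Jung identities and their version for gradients (see \cite{FR}, \cite{Fay}). Absolute values are enough for us, and in this form the proof is short.

\begin{lemma}\label{SJ}
Let $\Gamma$ be a curve of genus $\gamma\ge3$ whose theta characteristics all have $h^0\le1$. Let $P$ be the Prym variety of a point $\eta$ of order two. The characteristics $n$ of $P$ correspond naturally to the pairs $\{m,m+\eta\}$ of characteristics of $\Gamma$ of equal parity. The correspondence preserves parity and sums of three characteristics. There are constants $c,c'>0$ such that the theta functions $\vartheta_n$ of $P$ satisfy
$$|\vartheta_n|^2=c\,|\theta_m\theta_{m+\eta}|\quad(n\text{ even}),\qquad |d\vartheta_n|^2=c'\,|d\theta_m\,d\theta_{m+\eta}|\quad(n\text{ odd}).$$
The second identity holds pointwise on $\Gamma$, with $d\vartheta_n\in H^0(K_\Gamma+\eta)$.
\end{lemma}

\begin{proof}
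Let $\pi:\tilde\Gamma\to\Gamma$ be the double cover. Following \cite{Mumford}, realize $P$ as the variety of line bundles on $\tilde\Gamma$ with norm $K_\Gamma$ and even $h^0$. The theta divisor of $\tilde\Gamma$ restricts to twice the theta divisor $\Xi$ of $P$, and it pulls back to $\Theta+\Theta_\eta$ on $\Pic^{\gamma-1}\Gamma$. For our pairs $\{m,m+\eta\}$, the points $n=\pi^*m$ are the $2^{2\gamma-2}$ centres of symmetry of $\Xi$.

Let $\|\theta\|$ be the norm of a theta function in a metric with translation invariant curvature. It is determined by its divisor up to a constant. Its leading term at a centre of symmetry $m$ is the absolute value of $\theta_m$ or $d\theta_m$, up to a factor independent of $m$. Hence
$$\|\tilde\theta\|(\pi^*e)=c_1\|\theta\|(e)\,\|\theta\|(e+\eta),\qquad \|\tilde\theta\|\big|_P=c_2\|\vartheta\|^2.$$
For even $m$, evaluation at $\pi^*m$ gives the first identity.

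For odd $m$ we have $h^0(\pi^*m)=2$. The leading term of $\tilde\theta$ at this point is a quadric $q$ containing the canonical image of $\tilde\Gamma$. Its restrictions to the two eigenspaces of the covering involution have absolute values $c_1|d\theta_m\,d\theta_{m+\eta}|$ and $c_2|d\vartheta_n|^2$. The involution preserves $q$ up to sign, and the first restriction is nonzero. So $q$ is invariant, and is the sum of its two restrictions. Evaluating $q$ on the canonical curve gives the second identity. The two identities also show that parity is preserved.
\end{proof}

Let $E\cong\bbF_2^8$ be the space of even subsets of $\{0,\ldots,9\}$ modulo complements, with the symplectic form $|J\cap J'|$. Its quadratic forms are
$$q_I(J)=\tfrac12|J|+|I\cap J|,$$
where $I$ is an odd subset modulo complements. They form $\frakS_{10}$-orbits of sizes 10, 120 and 126, so the 120 odd forms are those with $|I|=3$. A \emph{level two structure} on $C$ is a symplectic isomorphism $E\cong J(C)[2]$. It labels the theta characteristics of $C$ by the odd subsets.

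\begin{proposition}\label{level}
There is a unique level two structure on $C$ in which $\eta_{ab}=\{a,b\}$ for all $a,b$. The bitangent $l_{ij}$ of $X_{ab}$ corresponds to the pair of odd characteristics $\{aij,bij\}$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the fundamental group of a dense open set of webs over which our constructions work in families. It acts on $J(C)[2]$, and it permutes the points $\eta_{ab}$ through its quotient $\frakS_{10}$. The kernel of $\Pi\to\frakS_{10}$ fixes the bitangents of $X_{ab}$. So it acts trivially on $\eta_{ab}^\perp/\eta_{ab}=J(X_{ab})[2]$.

Suppose that all $\eta_{ab}$ are equal to one point $\eta$. Then $\frakS_{10}$ acts on $\eta^\perp/\eta$. The action is faithful, because it is faithful on the subgroup $\frakS_8$ that permutes the $l_{ij}$. This is impossible, as 25 does not divide the order of $\Sp(6,\bbF_2)$.

Hence $\frakA_{10}$ acts nontrivially on the span of the $\eta_{ab}$, and this $\frakS_{10}$-module has a nontrivial composition factor. The only nontrivial irreducible $\bbF_2[\frakS_{10}]$-module of dimension at most 8 is $E$ \cite{Wagner}. So the span is $J(C)[2]$, and it is isomorphic to $E$. The isomorphism is symplectic because $E$ is absolutely irreducible. It sends $\eta_{ab}$ to the only nonzero vector fixed by $\frakS_2\times\frakS_8$, namely $\{a,b\}$.

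The pairs of odd characteristics with difference $\{a,b\}$ are the pairs $\{aef,bef\}$. The resulting map $\{i,j\}\mapsto\{e,f\}$ commutes with $\frakS_8$, so it is the identity.
\end{proof}

\section{The ten nodes}
Let $(ijkl)$ be the determinant of coordinate vectors of $p_i,p_j,p_k,p_l$. Fix six distinct indices $a,b,i,j,k,l$.

A point $Q\in X_{ab}$ is a quadric cone containing the eight points $o_e$. If $\lambda_e\in\bbC^2$ is a suitably scaled parameter of the ruling through $o_e$, then $l_{ef}(Q)=\det(\lambda_e,\lambda_f)^2$. By Proposition \ref{level}, the square roots
$$\sigma_1=\sqrt{l_{ij}l_{kl}},\qquad\sigma_2=\sqrt{l_{ik}l_{jl}},\qquad\sigma_3=\sqrt{l_{il}l_{jk}}$$
are sections of one line bundle $K_X+\eta'$, where $\eta'$ is the class of $\{i,j,k,l\}$. The Pl\"ucker relation for the $\lambda_e$ shows that the signs can be chosen so that
\begin{equation}\label{sum}
\sigma_1+\sigma_2+\sigma_3=0.
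\end{equation}
Now take $Q=z$. By Proposition \ref{octad}, the $\lambda_e$ are then the projections of the nodes from $\la p_a,p_b\ra$. Three numbers with sum zero are determined by their squares up to a common sign. Hence
\begin{equation}\label{cross}
\sigma_1(z):\sigma_2(z):\sigma_3(z)=(abij)(abkl):(abik)(ablj):(abil)(abjk).
\end{equation}

Let $\calX(2)$ be the moduli space of pairs $(C,x)\in\calX$ with a level two structure. A \emph{standard Cremona transformation} of ten points takes four of them as the coordinate points, keeps these, and inverts the coordinates of the other six.

\begin{theorem}\label{birational}
The construction above is a birational isomorphism $\calS\dashrightarrow\calX(2)$. It takes the group generated by permutations and standard Cremona transformations to the group $\Sp(8,\bbF_2)$ of changes of the level structure. Two general symmetroids give the same pair $(C,x)$ if and only if their sets of nodes are equivalent under this group. A general curve of genus four comes from exactly $24\cdot2^8\cdot51=313344$ projectively distinct symmetroids.
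\end{theorem}

\begin{proof}
A point of $\calX(2)$ determines the pencil $g$ ramified at $x$. By the theorem of Recillas and Proposition \ref{level}, it then determines each $X_{ab}$ with its point $z$ and its labelled bitangents. The sections $\sigma_\nu$ are determined, up to a common factor, by their divisors and by \eqref{sum}. So \eqref{cross} determines the projection of the nodes from every line $\la p_a,p_b\ra$. The projections from the six edges of a coordinate tetrahedron determine the points up to projective equivalence. Hence our map is generically injective.

The variety $\calX$ is irreducible and has degree 24 over the moduli space of curves. The monodromy of the latter on $J(C)[2]$ is $\Sp(8,\bbF_2)$, which has no proper subgroup of index less than 120 \cite{ATLAS}. So $\calX(2)$ is irreducible of dimension 9, and the map is birational.

The map commutes with $\frakS_{10}$. Let us change the level structure by the transvection in $\{1,2,3,4\}$. This fixes $\eta_{12}$ and permutes the pairs $\{1ij,2ij\}$ as the transposition $(34)$ does. So, in the projection from $\la p_1,p_2\ra$, it exchanges the images of $p_3$ and $p_4$. If these are $0$ and $\infty$, the result is projectively equivalent to keeping them and inverting the other six points. The same holds for each edge of the tetrahedron $p_1p_2p_3p_4$. Thus the transvection acts as the standard Cremona transformation.

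The transvections in pairs and quadruples are all the 255 transvections, and they generate $\Sp(8,\bbF_2)$. The count follows from $|\Sp(8,\bbF_2)|/10!=2^8\cdot51$.
\end{proof}

Let $u_m$ be the value of $d\theta_m$ at $x$, with respect to a fixed local parameter. Put
$$\Theta(ab;ij,kl)=u_{aij}u_{bij}u_{akl}u_{bkl}\prod_{\{e,f\}}\theta_{aijef}\,\theta_{bijef},$$
where $\{e,f\}$ runs over the six pairs formed from the four remaining indices.

\begin{theorem}\label{formula}
Up to a root of unity,
$$\left(\frac{(abij)(abkl)}{(abik)(abjl)}\right)^4=\frac{\Theta(ab;ij,kl)}{\Theta(ab;ik,jl)}.$$
\end{theorem}

\begin{proof}
Let $\theta'$ denote the theta functions of $X=X_{ab}$, and $\theta''$ those of the Prym surface of $(X,\eta')$. The six odd characteristics of this surface correspond to pairs of bitangents. Let $n_1,n_2,n_3$ correspond to $\{ij,kl\}$, $\{ik,jl\}$, $\{il,jk\}$. Then $n_4,n_5,n_6$ correspond to the three partitions of the four remaining indices.

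By Lemma \ref{SJ}, $\sigma_\nu$ is a multiple of $d\theta''_{n_\nu}$. So \eqref{sum} is, up to a common factor, Cramer's relation between three vectors in a plane. Its first term is $(d\theta''_{n_2}\wedge d\theta''_{n_3})\,d\theta''_{n_1}$. Rosenhain's formula (see \cite{Igusa}) says that
$$d\theta''_{n_2}\wedge d\theta''_{n_3}=\pm\pi^2\prod_{r\neq2,3}\theta''_{n_2+n_3+n_r}.$$
The factor $\theta''_{n_1+n_2+n_3}$ occurs in all three terms. Write $\sim$ for equality up to a factor common to the three terms. Lemma \ref{SJ} for $(X,\eta')$ gives
$$|\sigma_1(z)|^2\sim|d\theta''_{n_1}(z)|^2\prod_{r=4}^6|\theta''_{n_2+n_3+n_r}|^2\sim|d\theta'_{ij}(z)\,d\theta'_{kl}(z)|\prod_{\{e,f\}}|\theta'_{ik+jk+ef}|.$$
By Proposition \ref{level}, the characteristic $ik+jk+ef$ of $X$ corresponds to the pair $\{aijef,bijef\}$ on $C$. Square, and apply Lemma \ref{point} and Lemma \ref{SJ} to $(C,\eta_{ab})$. We get
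$$|\sigma_1(z)|^4\sim|\Theta(ab;ij,kl)|,$$
and similarly for $\sigma_2$. These numbers are nonzero since $z$ lies on no bitangent. By \eqref{cross}, the two sides of the formula have the same absolute value.

By the transformation law of theta functions, the eighth power of their quotient is a single-valued holomorphic function on a dense open subset of $\calS$. It has absolute value one, so it is constant. The transposition $(jk)$ inverts it, so it equals $\pm1$.
\end{proof}

\begin{example}
The point $x$ can be eliminated. Divide the sixteen quadruples $ijkl\in\{1,2\}\times\{3,4\}\times\{5,6\}\times\{7,8\}$ into classes $\mathcal T_0,\mathcal T_1$ by the parity of $i+j+k+l$. The products $r_\nu=\prod_{\mathcal T_\nu}\theta_{ijkl9}$ are two of the three products in Schottky's relation $\sqrt{r_0}\pm\sqrt{r_1}\pm\sqrt{r_2}=0$.

Multiply the formulas for $(ab57)(ab68)/(ab58)(ab67)$, where $a\in\{1,2\}$ and $b\in\{3,4\}$, with exponents $(-1)^{a+b}$. All the $u_m$ cancel, and the remaining theta constants give $(r_1/r_0)^2$. Thus, up to a root of unity,
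$$\sqrt{r_0}:\sqrt{r_1}=\prod_{\mathcal T_1}(ijkl):\prod_{\mathcal T_0}(ijkl).$$
\end{example}

\section{The nodal Enriques surface}
We recall the period isomorphism of \cite{DK}, Sections 5 and 6. Let $(C,x)\in\calX$ be general and let $2x+y\in g$. The system $|K_C-y|$ maps $C$ onto a plane quintic with a node and with a cusp at the image of $x$. Let $Z(C,x)$ be the K3 surface obtained from the double plane branched along the quintic and its cuspidal tangent. For very general $(C,x)$ its transcendental lattice is
$$N'=\la2\ra\oplus U(2)\oplus E_8,$$
and the Hodge structure on this lattice determines $(C,x)$.

The K3-cover $\tilde S$ of a very general nodal Enriques surface $S$ has transcendental lattice
$$T\cong\la4\ra\oplus U\oplus E_8(2).$$
Let $T^\sharp=\la1\ra\oplus U\oplus E_8(\frac12)$ be the set of vectors of integral norm in $T^*$. Then $T^\sharp(2)\cong N'$. The birational isomorphism $\Upsilon''$ of \cite{DK} sends $S$ to the pair $(C,x)$ for which $T(Z(C,x))$ is Hodge isometric to $T^\sharp(2)$.

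\begin{lemma}\label{lattice}
Let $Y$ be the resolved quotient of $\tilde S$ by a symplectic involution. Let $Z$ be a K3 surface with $T(Z)\cong N'$. If $T(Y)$ is Hodge isometric to a sublattice of index at most 2 in $T(Z)$, then $T(Z)$ is Hodge isometric to $T^\sharp(2)$.
\end{lemma}

\begin{proof}
Let $H\cong U^3\oplus E_8(2)$ be the invariant part of $H^2(\tilde S,\bbZ)$. One half of the pull-back identifies the orthogonal complement of the eight exceptional curves of $Y$ with $H^*(2)$ (\cite{vGS}, Section 1). Hence $T(Y)=T_1(2)$, where $T_1=H^*\cap T_\bbQ$.

All vectors of $H^*$ have integral norm, so $T\subset T_1\subset T^\sharp$. The lattices $T^\sharp(2)$ and $T(Z)$ have the same discriminant, so
$$[T^\sharp:T_1]=[T(Z):T(Y)]\le2.$$
On the other hand, $[T^\sharp:T]=2^9$, and $T_1/T$ embeds in the group $H^*/H$ of order $2^8$. Thus both indices equal 2 and $T_1/T\cong H^*/H$. In particular, the $\bbQ/\bbZ$-valued pairing on $T_1/T$ is nondegenerate.

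Let $e$ generate the summand $\la4\ra$. The vector $e/2$ is not in $T$ and pairs integrally with $T^\sharp$. By nondegeneracy it is not in $T_1$, so $T^\sharp=T_1+\bbZ\,e/2$. Again by nondegeneracy, there is $v\in T_1$ with $e/4-v\in T_1^*$.

Write $T(Z)=T_2(2)$ with $T_1\subset T_2\subset T_\bbQ$. Since $N'$ is 2-elementary, $T_2^*\subset T_2$. Therefore
$$e/2-2v\in2T_1^*\subset T_2^*\subset T_2.$$
So $e/2\in T_2$ and $T_2=T^\sharp$.
\end{proof}

Next we recall the construction of \cite{DK}, Section 7. Let $h_S=2F+R$ be a degenerate polarization of degree 2 on a general nodal Enriques surface $S$. Here $F$ is a half-fibre of an elliptic pencil and $R$ is a $(-2)$-curve with $F\cdot R=1$. The system $|2h_S|$ maps $S$ with degree two onto a quartic del Pezzo surface $\mathsf D=\{q_1=q_2=0\}\subset\bbP^4$ with rational double points. The branch curve $W=\mathsf D\cap\{q=0\}$ is smooth and avoids these points.

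The discriminant $\Delta$ of the net $\la q,q_1,q_2\ra$ is a plane quintic with two nodes, and the pencil $\la q_1,q_2\ra$ is the line $\ell$ that joins them. Moreover, $\Delta$ is the image of $|K_C-x|$ for a pair $(C,x)\in\calX$. This defines a dominant map $\Psi_2:(S,h_S)\mapsto(C,x)$. Let $\Phi_2$ be the map that forgets $h_S$. The following is Conjecture 7.1 of \cite{DK}.

\begin{theorem}\label{conjecture}
$\Psi_2=\Upsilon''\circ\Phi_2$.
\end{theorem}

\begin{proof}
We may assume that $S$ is very general. Let $\bar Y\subset\bbP^5$ be the surface $q_1=q_2=q-w^2=0$. It is the double cover of $\mathsf D$ branched along $W$, so it has only rational double points. Let $Y$ be its K3 resolution.

The pull-back of $W$ to $S$ is twice a curve numerically equivalent to $2h_S$. Since $\Pic\tilde S$ has no torsion, $q$ becomes the square of a section of $2h_S$ on $\tilde S$. So the map $\tilde S\to\mathsf D$ of degree four lifts to a map $\tilde S\to\bar Y$ of degree two. Its covering involution preserves the pull-back of the 2-form of $Y$, hence is symplectic.

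The discriminant of the net defining $\bar Y$ is the sextic $\Delta+\ell$. Its singular points are simple, of types $D_4$ and $D_6$. Let $Z$ be the resolved double plane. We claim that $Z=Z(C,x)$. Put $C$ on its quadric in $\bbP^3$, and consider the double cover of the quadric branched along $C$ and the two rulings through $x$. Projection from $x$ turns it into the double plane branched along $\Delta+\ell$. Projection from $y$ contracts one of these rulings to the cusp and maps the other to the cuspidal tangent. This proves the claim.

Consider now a general net of quadrics in $\bbP^5$. By Mukai's theorems (\cite{Mukai1}, Example 0.9, and \cite{Mukai2}), its discriminant double plane is the moduli space of sheaves on the base surface with vector $v=(2,\mathcal O(1),2)$, and has second cohomology $v^\perp/\bbZ v$. So the primitive cohomology of the base surface embeds in it by a Hodge isometry, with index two in its saturation.

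Deform our net to a general one over a disc. After a finite base change, both families of surfaces have simultaneous resolutions. Mukai's embedding is a map of local systems, so it extends over the origin. By continuity it preserves the period lines there too. Hence $T(Y)$ embeds in $T(Z)$ with index at most 2, and Lemma \ref{lattice} finishes the proof.
\end{proof}

The Reye congruence of a general web of quadrics is a general nodal Enriques surface $S$, and $\tilde S$ is the resolved symmetroid \cite{Cossec}.

\begin{theorem}\label{same}
The pair $(C,x)$ of Theorems \ref{birational} and \ref{formula} is equal to $\Upsilon''(S)$.
\end{theorem}

\begin{proof}
We may assume that the web is very general. By Jacobi's identity for minors, the discriminant of $\det M$ with respect to $m_{12}$ is $4F_1F_2$. So the function field of $\tilde S$ is obtained from that of the plane by adjoining a square root $r$ of $s=F_1/F_2$. By \eqref{Phi}, $\tilde S$ has the Weierstrass equation $y^2=\Phi(r^2,\nu)$.

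The involution $(r,y)\mapsto(-r,-y)$ preserves the holomorphic form $dr\wedge d\nu/y$. Put $\nu=\tau s$ and $y'=y/r$. The resolved quotient $Y$ is birational to
$$y'^2=s^{-1}\Phi(s,\tau s)=c_0+c_1s+c_2s^2+c_3s^3+c_4s^4.$$
Here $c_0,\ldots,c_4$ are polynomials in $\tau$ of degrees at most $1,2,3,2,1$, and $c_2$ has degree exactly 3.

This is a genus one fibration over the $\tau$-line with a bisection. So $T(Y)$ has index at most 2 in $T(Z)$, where $Z$ is the Jacobian fibration (\cite{Mukai2}; \cite{Keum}, Section 2). The equation of $Z$ is
$$y''^2=\xi^3+c_2\xi^2+(c_1c_3-4c_0c_4)\xi+c_0c_3^2+c_1^2c_4-4c_0c_2c_4.$$
The right-hand side is the cubic resolvent, so it defines a curve with normalization $C$. This curve is a quintic in the $(\xi,\tau)$-plane. It has an ordinary cusp at the infinite point of the $\xi$-axis, and the cuspidal tangent is the line at infinity.

The projection from the cusp is $\tau$, that is, the pencil $g'$. The point $x'\in C$ over the cusp lies over $\tau=\infty$. The quintic is given by $|K_C-y_0|$ for some point $y_0$, so $2x'+y_0\in|K_C-g'|=g$. As in the proof of Proposition \ref{independent}, this forces $x'=x$. Hence $Z=Z(C,x)$, and we apply Lemma \ref{lattice}.
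\end{proof}

We end with two questions that this paper does not answer.
\begin{itemize}
\item Can one write an equation of $C$ in terms of invariants of the web, without choosing any nodes?
\item A ten-nodal plane sextic corresponds in \cite{DK} to a cuspidal quintic of genus five. Are its nodes given by the theta functions of this curve, as in Theorem \ref{formula}?
\end{itemize}

\end{document}
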